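\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\by}{{\mathbf y}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Multiplicative patterns in short progressions]{Multiplicative patterns of arbitrary length in almost all short arithmetic progressions}
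\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every pattern of residues of the number of distinct prime factors of $m+h_1,\dots,m+h_k$ has frequency at least $\eta$ in all but a proportion $\eta^{\delta}$ of the progressions $n+q,\dots,n+Hq$ with $n\le x$. The difference $q$ and the shifts are not averaged and may be as large as $x$. The parameter $\eta$ may be as small as $1/H$, and the upper bound required of it depends on $q$ and the shifts only through a count of prime divisors. It follows that, for every large prime $q$, almost all residue classes contain the pattern below $q\psi(q)$, however slowly $\psi$ tends to infinity, and that the gaps between occurrences of a pattern have a bounded moment of order greater than one. In progressions of length $x^\theta$ we also prescribe exact values of the number of prime factors and of the number of divisors.
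\end{abstract}

\maketitle

\section{Introduction}

Let $\omega(n)$ count the distinct primes dividing $n$. Elliott's extension of the Chowla conjecture predicts that, for distinct integers $h_1,\dots,h_k$ and any residues $a_j$ and moduli $b_j$, the set
$$
\Lambda=\{m\in\N\colon \omega(m+h_j)\equiv a_j \bmod b_j \ \text{ for } j=1,\dots,k\}
$$
has density $(b_1\cdots b_k)^{-1}$. Frantzikinakis \cite{Fr18} proved an averaged form of this prediction, in which the shifts run through the values of independent polynomials. For individual shifts, the logarithmically averaged two-point and odd order correlations were treated in \cite{Tao16} and \cite{TT19}, and ordinary two-point correlations in \cite{OAI26,Li26}. Very recently, Tian \cite{Ti26} proved that every sign pattern of $(-1)^{\omega}$ has positive lower density. A proof of the Chowla conjecture of all orders has also been announced in a preprint \cite{Vo26}, which we know only through its citation in \cite{Ti26} and do not use.

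The density of $\Lambda$ says little about how $\Lambda$ is distributed locally. For a single multiplicative function the local questions are well understood. Matom\"aki and Radziwi{\l}{\l} \cite{MR16} determined its mean value in almost all intervals of length $H\to\infty$, and in \cite{MR20} they bounded the proportion of exceptional intervals by a negative power of $H$. Klurman, Mangerel, and Ter\"av\"ainen \cite{KMT23} obtained an analogue for short arithmetic progressions, valid for most moduli. For patterns, results of this kind do not follow formally from the Chowla or the Elliott conjecture for fixed shifts. The variance of $\Lambda$ in short progressions with difference $q$ involves correlations of order $2k$ with shifts as large as $q$, and a power saving for large $H$ concerns sets of polynomially small density.

In this article we prove the lower bound form of these local results for patterns of every length. Our main estimate, Theorem~\ref{T:omega}, applies to every difference $q\le x$ and all shifts up to $x$, and its exceptional set enjoys a power saving. Here are some of its consequences, and one of a companion theorem on exact values.

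\smallskip
$\bullet$ Fix the shifts and let $\psi(q)\to\infty$ arbitrarily slowly. As $q\to\infty$ through the primes, all but $o(q)$ classes modulo $q$ contain an element of $\Lambda$ smaller than $q\psi(q)$. No moduli are excluded.

\smallskip
$\bullet$ If $m_1<m_2<\cdots$ are the elements of $\Lambda$, then $\sum_{m_i\le x}(m_{i+1}-m_i)^{1+\gamma}\ll x$ for some $\gamma>0$.

\smallskip
$\bullet$ For large $x$ and \emph{every} $n$ with $2\le n\le x^{1/\ell}$, each pattern of residues of $\omega$ occurs along $m,m+n,\dots,m+n^\ell$ for at least $x/(\log x)^{C}$ integers $m\le 2x$.

\smallskip
$\bullet$ For each $\theta>0$, outside a set of starting points of size $x^{1-\delta}$, the intervals of length $x^\theta$ starting in $[1,x]$ contain $k$ consecutive integers that have the same number of divisors and the same number of distinct prime factors.
\smallskip

The proof is elementary. It rests on the fact that $\omega(pn)-\omega(n)$ depends on whether $p$ divides $n$. The use of this fact to change one entry of a pattern is due to Tian \cite{Ti26}, who combines it with the entropy decrement argument and the theory of characteristic factors. Those tools apply after passing to a limit with the shifts fixed. We replace them by a finite configuration which can be found inside \emph{any} sufficiently large set of starting points (Proposition~\ref{P:config}). It consists of $M^k$ tuples $(m+h_1,\dots,m+h_k)$ which, after dilation, involve only $kM^{k-1}$ integers. Each tuple has its own primes at which its pattern can be adjusted. Since there are far more tuples than integers, the adjustments can be made so that some tuple shows the desired pattern, whatever the remaining prime factors are.

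We stress that our results are lower bounds and not asymptotic formulas, and that the method does not apply to the Liouville function. Precise statements, and a discussion of these limitations, follow.

\section{Main results}

\subsection{Definitions and notation}
We write $[N]:=\{1,\dots,N\}$ and $n+q[H]:=\{n+q,\dots,n+Hq\}$. The group of $b$-th roots of unity is denoted by $\U_b$. Given distinct integers $h_1,\dots,h_k$, we always put
$$
\Delta:=\prod_{i<j}|h_i-h_j|.
$$

\begin{definition}
For $b\ge2$, let $\CM_b$ be the class of multiplicative functions $f\colon\N\to\U_b$, extended by $f(-n)=f(n)$ and $f(0)=0$. A prime $p$ is \emph{defective} for $f\in\CM_b$ if $f(p)^2/f(p^2)$ generates $\U_b$.
\end{definition}

Every prime is defective for $n\mapsto\exp(2\pi i\,\omega(n)/b)$. No prime is defective for a completely multiplicative function.

\subsection{Multiplicative functions in short progressions}
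Our general result assumes something only about the primes in one dyadic interval.

\begin{theorem}\label{T:main}
Let $k\ge2$ and $b_1,\dots,b_k\ge2$ be integers. There exist $\delta,C,P_0>0$, depending only on these integers, with the following property. Let $P\ge P_0$, let $x,q,H\in\N$ satisfy $q\le x$ and $H\ge P^C$, and let $h_1,\dots,h_k\in[-x,x]$ be distinct integers. Let $f_j\in\CM_{b_j}$ and $\zeta_j\in\U_{b_j}$ for $j\in[k]$. Suppose that at least $P/(\log P)^2$ primes in $(P,2P]$ are defective for all the $f_j$ and do not divide $q\Delta$. Then, for all but at most $xP^{-\delta}$ integers $n\in[x]$,
\begin{equation}\label{E:main}
\big|\{m\in n+q[H]\colon f_j(m+h_j)=\zeta_j \text{ for all } j\in[k]\}\big|\ \ge\ HP^{-C}.
\end{equation}
\end{theorem}

\begin{remarks}
$\bullet$ The functions $f_j$ may depend on $x$, and no aperiodicity is assumed.

$\bullet$ The constants are effective. With $b:=\max_j b_j$, the proof allows $C$ and $1/\delta$ to be of size $b^{O(k^2)}$.
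\end{remarks}

\subsection{Patterns in the number of prime factors}
Given integers $a_j$, moduli $b_j\ge 2$, and distinct shifts $h_j$, let $\Lambda$ be the set defined in the introduction. If some shifts are negative, we use $\omega(-n)=\omega(n)$ and omit the integers $-h_j$ from $\Lambda$.

\begin{theorem}\label{T:omega}
Let $k\ge 2$ and $b_1,\dots,b_k\ge2$. There exist $\delta,C>0$, depending only on these integers, such that the following holds. Let $x,q,H\in\N$ with $q\le x$, and let the shifts satisfy $|h_j|\le x$. If
$$
\frac1H\le\eta\le\big(2+\omega(q\Delta)\big)^{-C},
$$
then
$$
\big|\{n\in[x]\colon |\Lambda\cap(n+q[H])|<\eta H\}\big|\ \le\ \eta^{\delta}x.
$$
\end{theorem}

\begin{corollary}\label{C:omega}
There exist $\delta,C>0$, depending only on $k,b_1,\dots,b_k$, such that:
\begin{enumerate}[(i)]
\item If $q\ge\max_j|h_j|$ and $H\ge(2+\omega(q\Delta))^C$, then all but at most $qH^{-\delta}$ residue classes modulo $q$ contain an element of $\Lambda$ not exceeding $(H+1)q$.

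\item Fix the shifts and let $0<\gamma<\delta$. The set $\Lambda$ is infinite, and its elements $m_1<m_2<\cdots$ satisfy
$$
\sum_{m_i\le x}(m_{i+1}-m_i)^{1+\gamma}\ll x.
$$

\item If $x$ is large in terms of $k,b_1,\dots,b_k$, then for all distinct shifts in $[-x,x]$,
$$
|\Lambda\cap[2x]|\ \ge\ \frac{x}{4\,(2+\omega(\Delta))^{C}}.
$$
\end{enumerate}
\end{corollary}

\begin{remarks}
$\bullet$ In part (iii) one can take the shifts $0,p_1(\bn),\dots,p_\ell(\bn)$, for arbitrary polynomials $p_j$ and every $\bn$ for which these values are distinct and lie in $[-x,x]$. Note that $\omega(\Delta)\ll_k\log x$.

$\bullet$ At the ends of the ranges the exceptional sets disappear. For fixed shifts, part (i) with $H$ a large power of $q$ bounds the least element of $\Lambda$ in every class by $q^{O(1)}$. Part (ii) gives $m_{i+1}-m_i\ll m_i^{1/(1+\gamma)}$.
\end{remarks}

When $H$ is a power of $x$ there is room for a sieve, and congruences can be replaced by equalities. We write $\tau$ for the divisor function.

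\begin{theorem}\label{T:exact}
Let $k\ge2$ and $\theta\in(0,1)$. There exist $\delta>0$ and $r_0,t_0\in\N$, depending only on $k$ and $\theta$, with the following property. Let $u_1,\dots,u_k\in\N$, and let $x$ be large in terms of $k,\theta,u_1,\dots,u_k$. Let $q\le x$ and $H\ge x^\theta$, and let $h_1,\dots,h_k\in[-x,x]$ be distinct integers. Then, for all but at most $x^{1-\delta}$ of the integers $n\in[x]$ for which $\prod_j(n+h_j)$ is coprime to $q$, there exists $m\in n+q[H]$ with
$$
\omega(m+h_j)=r_0+\omega(u_j)\quad\text{and}\quad\tau(m+h_j)=t_0\,\tau(u_j)\qquad\text{for all } j\in[k].
$$
\end{theorem}

\begin{remark}
Thus one can prescribe any values of $\omega$ that are at least $r_0$, or any values of $\tau$ that are multiples of $t_0$. The choice $q=1$, $h_j=j$, $u_j=1$ gives runs of $k$ consecutive integers on which both functions are constant. That $\tau(m)=\tau(m+1)$ has infinitely many solutions, a problem of Erd\H{o}s and Mirsky, was proved by Heath-Brown \cite{HB84}. For $\omega(m)=\omega(m+1)$ see \cite{SP03,GGPY11}.
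\end{remark}

\subsection{Further remarks and open problems}
One expects $\Lambda$ to have relative density close to $(b_1\cdots b_k)^{-1}$ in almost all of the progressions above, as $H\to\infty$. We do not prove this. The patterns we find lie in residue classes chosen for the purpose, and these classes make up a small part of each progression.

It would be very interesting to prove Theorem~\ref{T:omega} with prime factors counted according to multiplicity, and in particular for the Liouville function. For a completely multiplicative function, dilation changes all the entries of a pattern by the same factor, so they can no longer be adjusted separately. In the same way, a prime dividing $q\Delta$ is of no use to us. This is why $\omega(q\Delta)$ appears in our statements.

\subsection{Conventions}
The letter $p$ denotes a prime, $\ord_p$ is the $p$-adic valuation, and $\Omega(n)$ is the number of prime factors of $n$ with multiplicity. Arithmetic functions are evaluated at the absolute value of a negative argument. The quantities $x,q,H$ are positive integers, while $P$ is real.

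\section{Ingredients from combinatorics and sieve theory}

\subsection{A labelling of the grid}
Let $k,M\ge2$. A \emph{line of direction $j$} in the grid $[M]^k$ is a set of $M$ points obtained by fixing all coordinates other than the $j$-th. Let $V$ be the set of all lines, and put
$$
K:=|V|=kM^{k-1}.
$$
For $\bi\in[M]^k$, we denote by $v_j(\bi)$ the line of direction $j$ through $\bi$. Given finite non-empty sets $A_1,\dots,A_k$, a \emph{colouring} is a map $\chi$ that assigns an element of $A_j$ to each line of direction $j$.

\begin{lemma}\label{L:label}
Suppose that $|A_j|\le a$ for all $j$, where $a\ge2$, and that $M>ka^k\log a$. Then there are labels $\sigma_j(\bi)\in A_j$, for $\bi\in[M]^k$ and $j\in[k]$, with the following property. For every colouring $\chi$ there exists $\bi\in[M]^k$ such that
$$
\chi(v_j(\bi))=\sigma_j(\bi)\qquad\text{for all } j\in[k].
$$
\end{lemma}

\begin{proof}
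Choose all the labels independently and uniformly. For a fixed colouring, each point has the required property with probability at least $a^{-k}$, independently of the other points. There are at most $a^K$ colourings. So the labels fail with probability at most
$$
a^K(1-a^{-k})^{M^k}\le\exp\big(M^{k-1}(k\log a-Ma^{-k})\big)<1. \qedhere
$$
\end{proof}

\subsection{Boxes in dense sets}
We need the following standard convexity estimate, which goes back to Erd\H{o}s \cite{Er64}.

\begin{lemma}\label{L:box}
Let $F\colon[D]^k\to\{0,1\}$ have mean $\alpha$, and let $y_{l,r}$, for $l\in[k]$ and $r\in[M]$, be independent uniform elements of $[D]$. Then
$$
\E\prod_{\bi\in[M]^k}F(y_{1,i_1},\dots,y_{k,i_k})\ge\alpha^{M^k}.
$$
\end{lemma}

\begin{proof}
Let $\alpha_l$ be the expectation of the same product restricted to $\bi\in[M]^l\times\{1\}^{k-l}$, so that $\alpha_0=\alpha$. Condition on all variables other than $y_{l,1},\dots,y_{l,M}$. The product defining $\alpha_l$ then splits into $M$ independent copies of the product defining $\alpha_{l-1}$. By Jensen's inequality, $\alpha_l\ge\alpha_{l-1}^M$.
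\end{proof}

\subsection{Almost prime values of linear forms}
The next lemma is used only for Theorem~\ref{T:exact}. Bounds of this shape are known for fixed forms, see \cite{HB97}. We include a proof because we need uniformity in the coefficients.

We use the fundamental lemma of the sieve in the following form \cite[Theorem~6.9]{FI10}. Consider a finite sequence of integers and a set of sifting primes below $z$. Suppose that, for each squarefree product $d$ of sifting primes, the number of terms divisible by $d$ is $\varrho(d)X+E_d$. Here $\varrho$ is multiplicative, $0\le\varrho(p)<1$, and for some $\kappa\ge 0$ and $L>1$,
$$
\prod_{w\le p<w'}(1-\varrho(p))^{-1}\le L\Big(\frac{\log w'}{\log w}\Big)^{\kappa}\qquad(2\le w<w'\le z),
$$
where products run over sifting primes. Put $\Pi:=\prod_{p<z}(1-\varrho(p))$ and let $s\ge9\kappa+1$. Then the number of terms with no sifting prime factor differs from $X\Pi$ by at most
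$$
e^{9\kappa+1-s}L^{10}X\Pi+\sum_{d\le z^s}|E_d|.
$$

\begin{lemma}\label{L:sieve}
There is an absolute constant $C_0$ such that the following holds for $K\ge2$, $A\ge1$, and all integers $Y$ large in terms of $K$ and $A$. Let $L_v(u)=\alpha_vu+\beta_v$, for $v\in[K]$, be integer linear forms with $\alpha_v\ne0$, $\gcd(\alpha_v,\beta_v)=1$, and $|\alpha_v|,|\beta_v|\le Y^A$. Then there exists $u\in[Y]$ such that, for every $v$, we have $L_v(u)\ne0$ and
$$
\Omega(L_v(u))\le C_0A\log K.
$$
\end{lemma}

\begin{proof}
Let $s:=C_1K$, where $C_1$ is a large absolute constant, and let $z:=Y^{1/(2s)}$. Let $U$ be the set of $u\in[Y]$ for which $\prod_vL_v(u)$ has no prime factor in $(2K,z)$. This product has at most $K$ roots modulo each prime. Hence $(1-\varrho(p))^{-1}\le e^{2K/p}$ for the sifting primes, and by Mertens' theorem we may take $\kappa=2K$ and $L=e^{O(K)}$. Also $\Pi\gg_K(\log Y)^{-2K}$.

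We apply the fundamental lemma with $u$ ranging over the elements of $[Y]$ in one class modulo $c$, where $1\le c\le Y^{1/4}$ and $c$ has no sifting prime factor. Then $X=Y/c$ and $|E_d|\le K^{\omega(d)}$, so the remainders contribute $O_K(Y^{1/2}(\log Y)^K)$, which is negligible. The condition $c\mid L_v(u)$ defines at most one class modulo $c$. For $C_1$ and $Y$ large, we obtain
\begin{equation}\label{E:sieve}
|U|\ge \tfrac12Y\Pi,\qquad |\{u\in U\colon c\mid L_v(u)\}|\le\frac{2Y\Pi}{c}\le\frac{4|U|}{c}.
\end{equation}

Let $J\in\N$. Suppose that $u\in U$, $L_v(u)\ne0$, and $\Omega(L_v(u))\ge4(A+2)J$. Since $|L_v(u)|\le Y^{A+2}$, the product $c$ of the $J$ smallest prime factors of $L_v(u)$, with multiplicity, is at most $Y^{1/4}$. It is composed of primes in $S:=[2,2K]\cup[z,Y]$. The sum of $1/c$ over all such $c$ is at most
$$
\Big(\frac23\Big)^J\prod_{p\in S}\Big(1-\frac3{2p}\Big)^{-1}\ll\Big(\frac23\Big)^J(s\log 2K)^{3/2}.
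$$
This is at most $1/(8K)$ for some $J\ll\log K$. By \eqref{E:sieve}, summed over $c$ and $v$, we have excluded at most half of $U$. At most $K$ further elements are zeros of one of the forms. Any remaining element has the required property.
\end{proof}

\section{A configuration inside every large set}

The next result is the heart of the argument. The set $\CB$ in it is arbitrary. In the applications it is the set of starting points of progressions that contain too few patterns.

The encoding of patterns by points of a grid is familiar from the hypergraph approach to Szemer\'edi's theorem \cite{FR02}. The use of the Chinese remainder theorem to turn overlapping progressions with coprime differences into progressions of multiples appears in work on the arithmetic Kakeya problem \cite{GR19}.

\begin{proposition}\label{P:config}
Let $k,M\ge2$ and $R\ge1$ be integers, and let $P$ be large in terms of them. Let $q\le x$, and let $h_1,\dots,h_k\in[-x,x]$ be distinct integers. Let $\CP$ be a set of at least $P/(\log P)^2$ primes in $(P,2P]$, none of which divides $q\Delta$. Let $\CB\subset[x]$ satisfy
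$$
|\CB|\ge xP^{-1/(2M^k)}.
$$
Then there exist integers $d_\bi$, $n_\bi\in\CB$, and $r_\bi\in[0,d_\bi)$, for $\bi\in[M]^k$, and integers $w_v$, for $v\in V$, such that:
\begin{enumerate}[(i)]
\item the $d_\bi$ are pairwise coprime, and each is a product of $R$ distinct primes from $\CP$;
\item $w_{v_j(\bi)}=d_\bi(n_\bi+h_j)+qr_\bi$ for all $\bi$ and $j$;
\item if $p\mid d_\bi$ and $\bi\notin v$, then $p\nmid w_v-qr_\bi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Implied constants depend only on $k,M,R$. Let $D:=\lfloor(2P)^R\rfloor$, and let $\CD\subset(P^R,D]$ be the set of products of $R$ distinct primes from $\CP$. Then $|\CD|\gg D(\log P)^{-2R}$. For $\by\in[D]^k$ put
$$
d(\by):=y_1+\dots+y_k,\qquad s(\by):=h_1y_1+\dots+h_ky_k.
$$
Each $d\in\CD$ equals $d(\by)$ for $\binom{d-1}{k-1}\gg D^{k-1}$ vectors $\by$. Thus $d(\by)\in\CD$ for a proportion $\gg(\log P)^{-2R}$ of all $\by$.

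For $Z\in\Z$, let $F_Z(\by):=1$ if $d(\by)\in\CD$ and
\begin{equation}\label{E:Z}
Z=s(\by)+d(\by)\,n+qr\qquad\text{for some } n\in\CB \text{ and some integer } 0\le r<d(\by),
\end{equation}
and let $F_Z(\by):=0$ otherwise. Fix $\by$ with $d(\by)\in\CD$. As $d(\by)$ is coprime to $q$, different pairs $(n,r)$ give different values of $Z$. Hence $F_Z(\by)=1$ for exactly $d(\by)|\CB|\gg D|\CB|$ integers $Z$, and all of them satisfy $|Z|\le(k+2)Dx$. By averaging, we can fix $Z$ such that the mean $\alpha$ of $F_Z$ satisfies
$$
\alpha\gg\frac{|\CB|}{x}(\log P)^{-2R}.
$$

Choose $y_{l,r}\in[D]$ independently and uniformly, and write $\by_\bi:=(y_{1,i_1},\dots,y_{k,i_k})$ and $d_\bi:=d(\by_\bi)$. By Lemma~\ref{L:box}, the event that $F_Z(\by_\bi)=1$ for every $\bi$ has probability
\begin{equation}\label{E:good}
\ge\alpha^{M^k}\gg P^{-1/2}(\log P)^{-2RM^k}.
\end{equation}
On this event let $n_\bi,r_\bi$ be given by \eqref{E:Z}. Then
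$$
d_\bi(n_\bi+h_j)+qr_\bi=Z+h_jd_\bi-s(\by_\bi)=Z+\sum_{l\ne j}(h_j-h_l)\,y_{l,i_l}.
$$
The last expression does not involve $i_j$, so it depends only on the line $v_j(\bi)$. We take it as the definition of $w_{v_j(\bi)}$, and (ii) follows.

It remains to exclude accidental divisibilities. If the coprimality in (i) fails, then there are $\bi\ne\bi'$ and a prime $p\mid d_\bi$ that divides $d_{\bi'}$. If (iii) fails, write $v=v_j(\bi')$. By (ii), a prime $p\mid d_\bi$ then divides
$$
w_v-w_{v_j(\bi)}=\sum_{l\ne j}(h_j-h_l)(y_{l,i'_l}-y_{l,i_l}),
$$
and $i_l'\ne i_l$ for some $l\ne j$, because $\bi\notin v$. In both cases, $p$ divides a linear form containing a variable that does not occur in $\by_\bi$, with a coefficient prime to $p$.

Condition on a value of $\by_\bi$ with $d_\bi\in\CD$. There are $R$ choices of $p$, and each divides the form with probability at most $1/p+1/D\le2/P$. Summing over the boundedly many choices of $\bi,\bi',j$, we discard an event of probability $O(1/P)$. For large $P$ this is smaller than \eqref{E:good}, so a suitable choice of the $y_{l,r}$ exists.
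\end{proof}

We now let the configuration slide along the progressions $n_\bi+q[H]$. For $t\in\Z$ define
$$
m_\bi(t):=n_\bi+q\,\frac{t+r_\bi}{d_\bi},\qquad N_v(t):=qt+w_v.
$$
By part (ii) of the proposition,
\begin{equation}\label{E:dilate}
d_\bi\,\big(m_\bi(t)+h_j\big)=N_{v_j(\bi)}(t)\qquad(\bi\in[M]^k,\ j\in[k]).
\end{equation}

\begin{lemma}\label{L:slide}
Let $J\in\N$ and let $c_\bi$, for $\bi\in[M]^k$, be arbitrary integers. There is a residue class modulo $\prod_\bi d_\bi^{J+1}$ such that, for all $t$ in this class and all $\bi$, the number $m_\bi(t)$ is an integer congruent to $c_\bi$ modulo $d_\bi^J$. If in addition $t\in[H]$, then $m_\bi(t)\in n_\bi+q[H]$.
\end{lemma}

\begin{proof}
Let $\bar q$ be an inverse of $q$ modulo $\prod_\bi d_\bi^J$. We require
$$
t\equiv-r_\bi+d_\bi\,\bar q\,(c_\bi-n_\bi)\pmod{d_\bi^{J+1}}\qquad\text{for all }\bi.
$$
These conditions are compatible because the $d_\bi$ are pairwise coprime. If also $t\in[H]$, then the integer $(t+r_\bi)/d_\bi$ lies strictly between $0$ and $H+1$.
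\end{proof}

\section{Multiplicative functions in short progressions}

In this section we prove Theorem~\ref{T:main}.

\subsection{The effect of a dilation}
For $f\in\CM_b$ put $\xi_f(p):=f(p)^2/f(p^2)$. Let $d$ be squarefree, and let $u$ be a non-zero integer that is not divisible by the square of any prime factor of $d$. Comparing the factors at each prime, we find
\begin{equation}\label{E:defect}
f(u)=f(du)\,\overline{f(d)}\prod_{p\mid\gcd(d,u)}\xi_f(p).
\end{equation}

We also use the following observation. If $\xi_1,\dots,\xi_{b-1}$ are generators of $\U_b$, not necessarily distinct, then every element of $\U_b$ is the product of a subfamily of them. Indeed, a non-empty proper subset $S$ of $\U_b$ is not invariant under a generator $\xi$, so $|S\cup\xi S|>|S|$. Starting from $S=\{1\}$, we reach all of $\U_b$ in at most $b-1$ steps.

\subsection{Proof of Theorem~\ref{T:main}}
Let $b:=\max_jb_j$ and set
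$$
M:=\lfloor kb^k\log b\rfloor+1,\qquad R:=\sum_{j=1}^k(b_j-1),\qquad \delta:=\frac1{2M^k},\qquad C:=3RM^k+1.
$$
Fix labels $\sigma_j(\bi)\in\U_{b_j}$ as in Lemma~\ref{L:label}. Let $\CB$ be the set of $n\in[x]$ for which \eqref{E:main} fails, and suppose that $|\CB|>xP^{-\delta}$. Apply Proposition~\ref{P:config}, with $\CP$ the set of primes in the hypothesis of the theorem.

For each $\bi$, divide the prime factors of $d_\bi$ into $k$ groups, of sizes $b_1-1,\dots,b_k-1$. By the observation above, the $j$-th group has a subset $S_{\bi,j}$ such that
\begin{equation}\label{E:choice}
\prod_{p\in S_{\bi,j}}\xi_{f_j}(p)=\zeta_j\,f_j(d_\bi)\,\overline{\sigma_j(\bi)}.
\end{equation}
Choose $c_\bi$ modulo $d_\bi^2$ as follows. For $p\in S_{\bi,j}$ require $c_\bi\equiv p-h_j \pmod{p^2}$. For the other primes $p\mid d_\bi$ require $p\nmid\prod_l(c_\bi+h_l)$, which is possible since $p>k$. As $d_\bi$ is coprime to $\Delta$, the prime factors of $d_\bi$ that divide $c_\bi+h_j$ are exactly those in $S_{\bi,j}$, and each divides it exactly once.

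Apply Lemma~\ref{L:slide} with $J=2$. It gives a residue class modulo
$$
Q:=\prod_\bi d_\bi^3\le(2P)^{C-1}.
$$
Let $t\in[H]$ belong to this class. No square of a prime factor of $d_\bi$ divides $m_\bi(t)+h_j$; in particular this integer is non-zero. From \eqref{E:dilate}, \eqref{E:defect}, and \eqref{E:choice} we obtain
$$
f_j\big(m_\bi(t)+h_j\big)=\zeta_j\cdot f_j\big(N_{v_j(\bi)}(t)\big)\cdot\overline{\sigma_j(\bi)}.
$$
Give each line $v$ of direction $j$ the colour $f_j(N_v(t))$. By Lemma~\ref{L:label} there is a point $\bi$, depending on $t$, at which all $k$ colours agree with the labels. At this point $f_j(m_\bi(t)+h_j)=\zeta_j$ for every $j$.

If $P_0$ is large, then $2QM^k\le P^C\le H$. So there are at least $H/(2Q)$ admissible values of $t$, and one point $\bi$ serves for at least $H/(2QM^k)\ge HP^{-C}$ of them. The corresponding integers $m_\bi(t)$ are distinct and lie in $n_\bi+q[H]$. Hence \eqref{E:main} holds for $n=n_\bi$, which contradicts $n_\bi\in\CB$. \qed

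\section{Patterns in the number of prime factors}

\subsection{Proof of Theorem~\ref{T:omega}}
Let $f_j(n):=\exp(2\pi i\,\omega(n)/b_j)$ and $\zeta_j:=\exp(2\pi i\,a_j/b_j)$. Every prime is defective for each $f_j$. Let $\delta_1,C_1,P_0$ be the constants of Theorem~\ref{T:main}. By the prime number theorem, we may increase $P_0$ so that $(P,2P]$ contains at least $P/(\log P)^2+\sqrt P$ primes whenever $P\ge P_0$. Put
$$
C:=C_1\max\Big(2,\frac{\log P_0}{\log 2}\Big),\qquad \delta:=\frac{\delta_1}{C_1},\qquad P:=\eta^{-1/C_1}.
$$
The hypothesis on $\eta$ gives $P\ge P_0$, $\omega(q\Delta)\le\sqrt P$, and $H\ge P^{C_1}$. So Theorem~\ref{T:main} applies. Its conclusion is the required one, since $P^{-C_1}=\eta$ and $P^{-\delta_1}=\eta^\delta$. \qed

\subsection{Proof of Corollary~\ref{C:omega}}
We use Theorem~\ref{T:omega} with $\eta=1/H$, after increasing $C$ so that $C\delta\ge1$. For $H\ge(2+\omega(q\Delta))^C$ it gives
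\begin{equation}\label{E:empty}
|\{n\in[x]\colon\Lambda\cap(n+q[H])=\emptyset\}|\le xH^{-\delta}.
\end{equation}
Part (i) is the case $x=q$.

For part (ii) take $q=1$. If $\Lambda$ missed $(x,2x]$, then \eqref{E:empty}, with $2x$ in place of $x$ and $H=\lfloor x/2\rfloor$, would give $H\le2xH^{-\delta}$. This is false for large $x$. So $\Lambda$ is infinite, and $m_{i+1}\le2x$ whenever $m_i\le x$ and $x$ is large. A gap $m_{i+1}-m_i\ge2H$ contributes the $H$ integers $n\in[m_i,m_i+H)$ to the exceptional set. For $H\ge(2+\omega(\Delta))^C$, there are therefore at most $2xH^{-1-\delta}$ such gaps with $m_i\le x$. Summing over dyadic ranges of gap lengths proves (ii), since the gaps of bounded length contribute $O(x)$.

For part (iii) take $q=1$ and $H:=\lceil(2+\omega(\Delta))^C\rceil$. Since $\omega(\Delta)\ll_k\log x$, we have $H\le x$ for large $x$. As $H^{-\delta}\le1/2$, at least $x/2$ of the intervals $n+[H]$ with $n\in[x]$ meet $\Lambda$. An integer lies in at most $H$ of these intervals, so $|\Lambda\cap[2x]|\ge x/(2H)$. \qed

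\subsection{Adjusting $\omega$ and $\tau$ simultaneously}
We prepare for the proof of Theorem~\ref{T:exact}. Consider the vector valued additive function
$$
g(n):=(\omega(n),\log\tau(n)).
$$
The \emph{type} of a non-zero integer is the multiset of the positive exponents in its prime factorization. The value $g(n)$ depends only on the type $T$ of $n$, and we also denote it by $g(T)$. We write $|T|$ for the sum of the entries of $T$, so that $|T|=\Omega(n)$.

For $c\ge0$ put $g_c:=g(2^c)$ and $\partial(c):=g_c+g_1-g_{c+1}$. Note that $\partial(0)=0$. If $d$ is a product of $R$ distinct primes and $u\ne0$, the analogue of \eqref{E:defect} is
\begin{equation}\label{E:adddefect}
g(u)=g(du)-Rg_1+\sum_{p\mid d}\partial(\ord_pu).
\end{equation}

\begin{lemma}\label{L:list}
Let $B\ge4$ be an integer. For every type $T$ with $|T|\le B$ there is a list $\CL(T)$ of $5B$ integers in $[0,B]$ such that the vector
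$$
G:=g(T)+\sum_{c\in\CL(T)}\partial(c)
$$
does not depend on $T$.
\end{lemma}

\begin{proof}
For any type $T$, let $\CL_0(T)$ be the concatenation of the lists $(1,\dots,c-1)$ over the entries $c$ of $T$. By telescoping, $\partial(1)+\dots+\partial(c-1)=cg_1-g_c$. Hence the sum of $\partial$ over $\CL_0(T)$ is $|T|g_1-g(T)$.

The types $\{3,2\}$ and $\{5,1\}$ have sizes $5$ and $6$, and $g$ takes the same value $\rho:=(2,\log12)$ on both. Form $\CL(T)$ from one copy of $\CL_0(T)$, then $|T|$ copies of $\CL_0(\{3,2\})$, and $B-|T|$ copies of $\CL_0(\{5,1\})$. This list has at most $5B$ entries, and we complete it with zeros. Then
$$
g(T)+\sum_{c\in\CL(T)}\partial(c)=|T|g_1+|T|(5g_1-\rho)+(B-|T|)(6g_1-\rho)=B(6g_1-\rho). \qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{T:exact}}
\emph{Step 1: parameters.} Given $M$, let $K=kM^{k-1}$ and
$$
B:=\max\big(4,\lceil7C_0\theta^{-1}\log K\rceil\big),
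$$
with $C_0$ as in Lemma~\ref{L:sieve}. Our colours are the types $T$ with $|T|\le B$. By the classical bound for the partition function, their number is $\exp(O(\sqrt B))$, which is $M^{o(1)}$ as $M\to\infty$. We can therefore fix $M=M(k,\theta)$ for which Lemma~\ref{L:label} applies. Fix the resulting labels $\sigma_j(\bi)$, and put
$$
R:=5kB,\qquad \beta:=\frac{\theta}{3R(B+2)M^k},\qquad P:=x^{\beta},\qquad\delta:=\frac{\beta}{2M^k}.
$$

Let $\CB\subset[x]$ be any set of more than $x^{1-\delta}$ integers $n$ such that $\prod_j(n+h_j)$ is coprime to $q$. We will find $n\in\CB$ and $m\in n+q[H]$ with
\begin{equation}\label{E:goal}
g(m+h_j)=G_0+g(u_j)\qquad\text{for all } j\in[k],
\end{equation}
where $G_0$ depends only on $k$ and $\theta$.

The integer $q\Delta$ has $O_k(\log x)$ prime factors. So for large $x$ we may apply Proposition~\ref{P:config}, with $\CP$ the set of all primes in $(P,2P]$ not dividing $q\Delta$. We have $d_\bi\le x$, and hence $|w_v|\le3x^2$. The $w_v$ are distinct. Indeed, if $v\ne v'$, choose $\bi\in v\setminus v'$; a prime factor of $d_\bi$ divides $w_v-qr_\bi$ but not $w_{v'}-qr_\bi$.

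\smallskip
\emph{Step 2: the primes dividing the $d_\bi$.} Divide the prime factors of $d_\bi$ into $k$ groups of size $5B$, and match the primes of the $j$-th group with the entries of $\CL(\sigma_j(\bi))$. If a prime $p$ of the $j$-th group is matched with $c\ge1$, require $c_\bi\equiv p^c-h_j\pmod{p^{B+1}}$. If it is matched with $0$, require $p\nmid\prod_l(c_\bi+h_l)$.

Restrict $t$ to the class given by Lemma~\ref{L:slide} with $J=B+1$. For $p$ in the $j$-th group, $\ord_p(m_\bi(t)+h_j)$ is then the entry matched with $p$, and $p\nmid m_\bi(t)+h_l$ for $l\ne j$. By \eqref{E:dilate}, \eqref{E:adddefect}, and Lemma~\ref{L:list},
\begin{equation}\label{E:step2}
g\big(m_\bi(t)+h_j\big)=g\big(N_{v_j(\bi)}(t)\big)-g(\sigma_j(\bi))+G-Rg_1.
\end{equation}

Let $v$ be a line of direction $j$ and let $p\mid d_\bi$. If $\bi\in v$, then $\ord_pN_v(t)=1+\ord_p(m_\bi(t)+h_j)$, which is at most $B+1$. If $\bi\notin v$, then $N_v(t)\equiv w_v-qr_\bi\not\equiv0\pmod p$. So the part of $N_v(t)$ composed of primes dividing $\prod_\bi d_\bi$ does not depend on $t$. Its type $T_v$ is determined by the labels, and thus depends only on $v$, $k$, and $\theta$.

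\smallskip
\emph{Step 3: auxiliary primes.} For a line $v$ of direction $j$, let $T_v'$ be the multiset union of the type of $u_j$ and of all the $T_{v'}$ with $v'\ne v$. To each entry of each $T'_v$ assign a different prime $p\le(\log x)^2$ that does not divide $q\prod_{v'\ne v''}(w_{v'}-w_{v''})$. This is possible for large $x$, since the last integer is non-zero and has $O(\log x)$ prime factors, while only boundedly many primes are needed. These primes are smaller than $P$.

If $p$ is assigned to an entry $c$ of $T'_v$, we impose the condition
$$
N_v(t)\equiv p^c\pmod{p^{c+1}}.
$$
Then $p$ divides no other $N_{v'}(t)$. Together with Step 2, these conditions confine $t$ to one class modulo an integer
$$
Q\le(2P)^{R(B+2)M^k}(\log x)^{O(1)}\le x^{\theta/2},
$$
where the implied constant depends on $k,\theta,u_1,\dots,u_k$.

Write $t=t^*+Qu$ with $-Q<t^*\le0$, and let $Y:=\lfloor x^{\theta/2}\rfloor$. For $u\in[Y]$ we have $t\in[H]$. By construction,
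$$
N_v(t)=D_v\,L_v(u),
$$
where $D_v$ is a fixed divisor of $Q$ of type $T_v\cup T_v'$, and $L_v$ is an integer linear form whose values are coprime to $Q$. For $v$ of direction $j$, it follows that
\begin{equation}\label{E:step3}
g(N_v(t))=\sum_{v'\in V}g(T_{v'})+g(u_j)+g(L_v(u)).
\end{equation}

\smallskip
\emph{Step 4: the sieve and the labelling.} The leading coefficient of $L_v$ is $qQ/D_v$. The values of $L_v$ are also coprime to $q$, because $N_{v_j(\bi)}(t)\equiv d_\bi(n_\bi+h_j)\pmod q$ and $n_\bi\in\CB$. Hence the two coefficients of $L_v$ are coprime. For large $x$ they are at most $x^3\le Y^{7/\theta}$ in absolute value. Lemma~\ref{L:sieve} provides $u\in[Y]$ with $\Omega(L_v(u))\le B$ for all $v\in V$.

Colour each line $v$ with the type of $L_v(u)$. By Lemma~\ref{L:label}, there is a point $\bi$ at which $L_{v_j(\bi)}(u)$ has type $\sigma_j(\bi)$ for every $j$. By \eqref{E:step2} and \eqref{E:step3}, the integer $m:=m_\bi(t)\in n_\bi+q[H]$ satisfies \eqref{E:goal} with
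$$
G_0:=G-Rg_1+\sum_{v\in V}g(T_v).
$$

Finally, the case $q=1$, $\CB=[x]$, $h_j=j$, $u_j=1$ of what we have proved shows that $G_0$ is the value of $g$ at an integer greater than $1$. So $G_0=(r_0,\log t_0)$ with $r_0,t_0\in\N$. If the theorem had more than $x^{1-\delta}$ exceptions, we could take them as the set $\CB$, and \eqref{E:goal} would give a contradiction. \qed

\end{document}
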